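\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\tO}{\tilde{\mathcal O}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}

\title[The aur\'eole of a quasi-ordinary hypersurface]{The aur\'eole of a quasi-ordinary hypersurface and the topological invariance of limits of tangents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all the cones of the aur\'eole of a quasi-ordinary hypersurface $Y$, with their multiplicities, and deduce product formulas for its polar multiplicities and its Euler obstruction. We prove that an arbitrary hypersurface with the topological type of $Y$ has a single limit of tangents if and only if $Y$ does. The two sets of limits of tangents may have different numbers of components, even when both tangent cones are hyperplanes.
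\end{abstract}

\maketitle

\section{Introduction}

L\^e and Teissier \cite{LT88} attached to a hypersurface germ $Y$ a finite family of cones with multiplicities, its aur\'eole. The union of the duals of these cones is the set $\Lambda(Y)$ of limits of tangents of $Y$. For quasi-ordinary $Y$, Ban \cite{Ban} treated the case of a single very special monomial, and Ara\'ujo and Neto \cite[Theorems 2.8--2.10]{AN} computed the set $\Lambda(Y)$ in general. Their theorems give the cones that are dual to the irreducible components of $\Lambda(Y)$, and the tangent cone. They do not give the other cones or the multiplicities. Gonz\'alez P\'erez \cite{GP} proved that the Jacobian ideal of $Y$ becomes monomial on the normalization. For toric varieties, Matsui and Takeuchi \cite{MT} expressed the Euler obstruction in terms of volumes.

Our first result is the whole aur\'eole, with multiplicities, of any quasi-ordinary hypersurface (Theorems \ref{less}, \ref{greater} and \ref{equal}). Corollary \ref{polar} shows that the generating polynomial of the polar multiplicities is a product with one explicit factor for each very special monomial.

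The set $\Lambda(Y)$ is called \emph{trivial} if it is a point. This means that the conormal of $Y$ is in generic position in the sense of $\mathcal D$-module theory. Ara\'ujo and Neto showed that, \emph{among quasi-ordinary hypersurfaces}, the topological type decides whether $\Lambda(Y)$ is trivial, and determines $\Lambda(Y)$ when the tangent cone is a hyperplane. They asked whether these two statements hold for all hypersurfaces.

We settle both questions when one of the two germs is quasi-ordinary and the other is arbitrary. Triviality is then invariant (Theorem \ref{qo}). The set $\Lambda$ is not (Theorem \ref{example}), so the question about $\Lambda$ has a negative answer. We also prove the invariance of triviality for two classes of hypersurfaces that need not be quasi-ordinary: those that are equimultiple along a smooth divisor (Theorem \ref{equimultiple}) and wave fronts (Theorem \ref{fronts}). We do not settle it for two completely arbitrary germs. The proofs do not assume that multiplicity is a topological invariant; counterexamples to that statement were announced in \cite{OA}.

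\medskip

All hypersurfaces are reduced germs at the origin of $\C^{n+1}$, with coordinates $x_0=y$ and $x=(x_1,\dots,x_n)$. Let $\xi_0,\dots,\xi_n$ be the dual coordinates. Let $\widehat Y\subset Y\times\PP^n\times\check\PP^n$ be the closure of the set of triples $(p,\C p,T_pY)$, where $p\neq0$ is a smooth point of $Y$. The fibre of $\widehat Y$ over $0$ is a Cartier divisor. Let $\mathcal A(Y)$ be its cycle. By \cite{LT88},
\[
\mathcal A(Y)=\sum_V n_V[V],\qquad n_V>0,
\]
where $V$ runs over finitely many irreducible cones and $[V]\subset\PP^n\times\check\PP^n$ denotes the conormal variety of $\PP V$. We call $\mathcal A(Y)$ the \emph{aur\'eole} of $Y$. Its image in $\check\PP^n$ is $\Lambda(Y)$. Let $m_r(Y)$ be the multiplicity of the generic polar variety of codimension $r$ in $Y$, and let $H,\check H$ be the two hyperplane classes. By \cite{LT81,LT88},
\begin{equation}\label{LT}
m_r(Y)=\mathcal A(Y)\cdot H^{n-1-r}\check H^r,\qquad \mathrm{Eu}_Y(0)=\sum_{r=0}^{n-1}(-1)^rm_r(Y).
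\end{equation}
The aur\'eole is additive over the irreducible components of $Y$, and a smooth component contributes its tangent hyperplane. So it is enough to compute it for irreducible singular germs.

Let $Y$ be irreducible, singular and \emph{quasi-ordinary}: it is defined by a Weierstrass polynomial in $y$, of degree $d$, whose discriminant is a monomial times a unit. We recall some facts from \cite{Lip,Gau,GP03}. The germ $Y$ is parametrized by a fractional power series $y=\varphi(x)$. Its special (or characteristic) monomials $N_1,N_2,\dots$ occur in $\varphi$, and each divides the next. If $x^u$ occurs in $\varphi$, then $u$ lies in the group generated by $\Z^n$ and the exponents of the $N_j$ that divide $x^u$. Let $\M$ be the group generated by $\Z^n$ and the exponents of all the $N_j$. Then $d=[\M:\Z^n]$, and the normalization of $Y$ is the toric germ whose ring $\tO$ consists of the convergent series with exponents in $\M\cap\Q^n_{\ge0}$. Subtracting a holomorphic function of $x$ from $y$, we assume that $N_1$ divides $\varphi$.

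As in \cite{AN}, a special monomial is \emph{very special} if it involves a variable that is absent from the preceding ones. Let $M_k=x^{a_k}$, $1\le k\le g$, be the very special monomials, and let $\lambda_k\ne0$ be the coefficient of $M_k$ in $\varphi$. Let $L_k$ be the set of indices of the variables that first appear in $M_k$. Put $L=\bigcup_kL_k$ and $|a_1|=\sum_ia_{1i}$.

\begin{definition}
For $J\subset L$ put
\[
s_k(J)=\sum_{i\in J\cap L_k}a_{ki},\qquad \rho(J)=\prod_{k=2}^g\bigl(1-s_k(J)\bigr).
\]
We call $J$ \emph{admissible} if $s_k(J)<1$ for $2\le k\le g$.
\end{definition}

\section{The aur\'eole}

Let $\varepsilon_1,\dots,\varepsilon_n$ be the canonical basis of $\Z^n$. Put $\varepsilon_0=a_1$, $b_0=0$, and $b_i=a_k-\varepsilon_i$ for $i\in L_k$. Let $\mathfrak m$ be the maximal ideal of $\tO$. Let $\mathfrak a$ be the ideal generated by the $x^{\varepsilon_i}$, $0\le i\le n$, and $\mathfrak b$ the fractional ideal generated by the $x^{b_i}$, $i\in\{0\}\cup L$. Since $y$ is $M_1$ times a unit, $\mathfrak a=(x,y)\tO$. Write $p_i=\partial y/\partial x_i$. We need the following form of the monomiality of the Jacobian ideal (cf. \cite{AN,GP}).

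\begin{lemma}\label{der}
If $i\in L_k$, then $p_i\equiv\lambda_ka_{ki}x^{b_i}$ modulo $\mathfrak{mb}$. If $i\notin L$, then $p_i\in\mathfrak{mb}$. In particular $1,p_1,\dots,p_n$ generate $\mathfrak b$.
\end{lemma}

\begin{proof}
Let $i\in L_k$. The terms of $\varphi$ divisible by $M_k$ contribute to $p_i$ an element of $x^{b_i}(\lambda_ka_{ki}+\mathfrak m)$. If $k=1$ there are no other terms. If $k\geq2$, any other term $x^u$ has $u_i\in\Z$ and is divisible by $M_1$, which does not involve $x_i$. These terms contribute an element of $M_1\tO\subset\mathfrak m\subset\mathfrak{mb}$. If $i\notin L$, the last argument applies to every term. The final assertion follows from Nakayama's lemma.
\end{proof}

For $w\in\Q^n_{>0}$ put
\[
\mu(w)=\min_{0\le i\le n}\langle w,\varepsilon_i\rangle,\qquad
\nu(w)=\min_{i\in\{0\}\cup L}\langle w,b_i\rangle .
\]
Let $A=A(w)$ and $B=B(w)$ be the sets of indices at which these minima are attained. Let $\M_w\subset\M$ be generated by the $\varepsilon_i$, $i\in A$, and the $b_i-b_j$, $i,j\in B$. We say that $w$ \emph{spans a ray} if $\M_w$ has rank $n$.

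Let $Z_w\subset\PP^n\times\check\PP^n$ be the closure of the image of the torus $\mathrm{Hom}(\M,\C^*)$ under the following monomial map. Start from
\begin{equation}\label{map}
(\lambda_1M_1:x_1:\dots:x_n),\qquad \xi_0=-1,\qquad \xi_i=\lambda_ka_{ki}x^{b_i}\quad(i\in L_k),
\end{equation}
and replace by zero the point coordinates with index outside $A$ and the $\xi_i$ with $i\notin B$.

\begin{lemma}\label{toric}
If $w$ spans a ray, then $\dim Z_w=n-1$. Moreover
\[
\mathcal A(Y)=\sum[\M:\M_w]\,Z_w,
\]
with one term for each ray.
\end{lemma}

\begin{proof}
The normalized blow-up of $\mathfrak{ab}$ is the toric modification given by the coarsest subdivision of the positive orthant on which $\mu$ and $\nu$ are linear. By Lemma \ref{der} it has a proper bimeromorphic morphism onto $\widehat Y$. Hence $\mathcal A(Y)$ is the direct image of the divisor $\sum\mu(w)D_w$ of $\mathfrak a$. Here $w$ runs over the primitive generators, in the dual lattice of $\M$, of the edges of the subdivision that meet the open orthant, and $D_w$ is the corresponding toric divisor.

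Let $R_w$ be the group generated by the $\varepsilon_i-\varepsilon_j$, $i,j\in A$, and the $b_i-b_j$, $i,j\in B$. A positive vector $w$ lies on an edge if and only if $R_w$ has rank $n-1$, that is, if and only if $w$ spans a ray. The elements of $\mathfrak m$ vanish on $D_w$. So Lemma \ref{der} shows that the open orbit $\mathrm{Hom}(\M\cap w^\perp,\C^*)$ of $D_w$ is mapped to $Z_w$ by the monomials above. Up to a translation, this map is a homomorphism of tori whose kernel has order $[\M\cap w^\perp:R_w]$. Finally $\M_w=R_w\oplus\Z\varepsilon_i$ for any $i\in A$, so that $\mu(w)[\M\cap w^\perp:R_w]=[\M:\M_w]$.
\end{proof}

\begin{lemma}\label{rays}
If $w$ spans a ray, then $A\cup B=\{0,\dots,n\}$, the set $J=B\setminus(A\cup\{0\})$ is admissible, and one of the following holds:
\begin{enumerate}
\item $|a_1|<1$, $A\cap B=\emptyset$, $0\in A$ and $J\cap L_1\ne\emptyset$;
\item $|a_1|>1$, $A\cap B=\emptyset$, $0\in B$ and $s_1(J)<1$;
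\item $|a_1|=1$ and $A\cap B=\{0\}\cup L_1$.
\end{enumerate}
Conversely, every pair with these properties equals $(A(w),B(w))$ for some $w\in\Q^n_{>0}$.
\end{lemma}

\begin{proof}
Scale $w$ so that $\mu(w)=1$. Write $\nu=\nu(w)\le0$ and $s_k=s_k(J)$. We have $\varepsilon_0+b_0=a_1$ and $\varepsilon_i+b_i=a_k$ for $i\in L_k$. Also
\[
1+\nu\le\langle w,a_1\rangle<\langle w,a_k\rangle\qquad(k\ge2).
\]
Hence $A\cap B$ is empty if the first inequality is strict, and equals $\{0\}\cup L_1$ otherwise. In the second case $1=\langle w,a_1\rangle=|a_1|$, and the vectors $b_i-b_0=\varepsilon_0-\varepsilon_i$, $i\in L_1$, span a space of dimension $\#L_1-1$. In both cases $R_w$ has rank at most $\#(A\cup B)-2$. Therefore $A\cup B=\{0,\dots,n\}$. If $A\cap B=\emptyset$, it also follows that each of the families $(\varepsilon_i)_{i\in A}$ and $(b_i)_{i\in B}$ is affinely independent.

We now have $w_i=1$ for $i\notin J$, and $w_i=t_k:=\langle w,a_k\rangle-\nu$ for $i\in J\cap L_k$. Thus
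\begin{equation}\label{rec}
(1-s_k)t_k=\sum_{i\notin J\cap L_k}a_{ki}w_i-\nu .
\end{equation}
For $k\ge2$ the right side is positive, so $J$ is admissible.

Suppose that $A\cap B=\emptyset$ and $0\in A$. Then $\nu<0$, $t_1=1-\nu>1$ and
\begin{equation}\label{first}
s_1(t_1-1)=1-|a_1| .
\end{equation}
If $J\cap L_1$ were empty, we would have $|a_1|=1$ and $L_1\subset A$, against the affine independence. So (1) holds.

Suppose that $A\cap B=\emptyset$ and $0\in B$. Then $\nu=0$, $t_1=\langle w,a_1\rangle>1$ and
\begin{equation}\label{second}
(1-s_1)(t_1-1)=|a_1|-1 .
\end{equation}
By \eqref{rec}, $s_1\le1$. Equality would give $L_1\subset J$ and $\sum_i a_{1i}b_i=b_0$, against the affine independence. So (2) holds.

For the converse, put $w_i=1$ for $i\notin J$. In case (1) define $t_1>1$ by \eqref{first} and put $\nu=1-t_1$. In case (2) define $t_1>1$ by \eqref{second} and put $\nu=0$. In case (3) put $\nu=0$. Put $w_i=t_1$ on $J\cap L_1$. The required equalities and strict inequalities then hold at the indices in $\{0\}\cup L_1$. For $k=2,\dots,g$ in turn, define $t_k>0$ by \eqref{rec} and put $w_i=t_k$ on $J\cap L_k$. Then
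\[
t_k=\langle w,a_k\rangle-\nu>\langle w,a_1\rangle\ge1 .
\]
Hence $w_i>1$ and $\langle w,b_i\rangle=\nu$ on $J\cap L_k$, while $\langle w,b_i\rangle>\nu$ on $L_k\setminus J$.
\end{proof}

A ray is determined by its pair $(A,B)$, since it is orthogonal to $R_w$. It remains to compute $[\M:\M_w]$ for each pair of Lemma \ref{rays}. This index will be finite, so each pair does come from a ray. We use the identity \cite[Lemma 2.7]{AN}
\begin{equation}\label{det}
\det(a_{kj}-\delta_{ij})_{i,j\in J\cap L_k}=\pm\bigl(1-s_k(J)\bigr).
\end{equation}

\begin{theorem}\label{less}
Suppose that $|a_1|<1$, and put $V_J=\{x_i=0,\ i\in J\}$. Then
\[
\mathcal A(Y)=\sum_J d\,s_1(J)\rho(J)\,[V_J],
\]
where $J$ runs over the admissible sets that meet $L_1$.
\end{theorem}

\begin{proof}
The sets $A$ and $B=J$ are complementary, so $Z_w\subset[V_J]$. Fix $j\in J\cap L_1$. The group $\M_w$ is generated by the $n$ vectors
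\begin{gather*}
\varepsilon_i\quad(1\le i\le n,\ i\notin J);\qquad a_1,\quad \varepsilon_i-\varepsilon_j\quad(i\in J\cap L_1,\ i\ne j);\\
a_k-\varepsilon_i-b_j\quad(i\in J\cap L_k,\ k\ge2).
\end{gather*}
Their matrix is block triangular. The first block is an identity matrix, the second has determinant $\pm s_1(J)$, and the others are those of \eqref{det}. Since $[\M:\Z^n]=d$, the index is $d\,s_1(J)\rho(J)$. By Lemma \ref{toric}, $Z_w$ has dimension $n-1$ and so equals $[V_J]$.
\end{proof}

\begin{theorem}\label{greater}
Suppose that $|a_1|>1$, and put $V_J=\{y=0,\ x_i=0,\ i\in J\}$. Then
\[
\mathcal A(Y)=\sum_J d\,\bigl(1-s_1(J)\bigr)\rho(J)\,[V_J],
\]
where $J$ runs over the admissible sets with $s_1(J)<1$.
\end{theorem}

\begin{proof}
Now $B=J\cup\{0\}$ is the complement of $A$. The group $\M_w$ is generated by the $\varepsilon_i$ with $1\le i\le n$, $i\notin J$, and the $b_i$ with $i\in J$. By \eqref{det} its index is $d(1-s_1(J))\rho(J)$. We conclude as before.
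\end{proof}

\begin{theorem}\label{equal}
Suppose that $|a_1|=1$. Let $c$ be the least common denominator of the $a_{1i}$, and put $V_J=\{y^c=\lambda_1^cM_1^c,\ x_i=0,\ i\in J\}$. Then
\[
\mathcal A(Y)=\sum_J\frac dc\,\rho(J)\,[V_J],
\]
where $J$ runs over the admissible sets disjoint from $L_1$.
\end{theorem}

\begin{proof}
The $\varepsilon_i$ with $1\le i\le n$, $i\notin J$, and the $b_i$ with $i\in J$ form a basis of a subgroup of $\M$ of index $d\rho(J)$. We obtain $\M_w$ by adjoining $a_1$, which has order $c$ modulo this subgroup. By \eqref{map}, a generic point of $Z_w$ lies over a smooth point of $V_J$. It satisfies $\xi_i=-\xi_0a_{1i}y/x_i$ for $i\in L_1$, and $\xi_i=0$ for $i\notin\{0\}\cup L_1\cup J$. Hence $Z_w\subset[V_J]$, and the dimensions agree.
\end{proof}

\begin{remark}
Forgetting the multiplicities and keeping only the maximal sets $J$, one recovers the three descriptions of $\Lambda(Y)$ given in \cite{AN}.
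\end{remark}

\begin{corollary}\label{polar}
Put
\[
P_k(T)=\sum_{I\subset L_k}\max\bigl(0,1-s_k(I)\bigr)\,T^{\#I},
\]
except that $P_1(T)=|a_1|(1+T)^{\#L_1-1}$ when $|a_1|\le1$. Then
\[
\sum_{r=0}^{n-1}m_r(Y)T^r=d\prod_{k=1}^gP_k(T),\qquad \mathrm{Eu}_Y(0)=d\prod_{k=1}^gP_k(-1).
\]
\end{corollary}

\begin{proof}
We apply \eqref{LT}. Put $l=\#L_1$. A linear cone of codimension $r+1$ contributes $T^r$. This settles the case $|a_1|>1$. It also settles the case $|a_1|<1$, because $\sum_{I\subset L_1}s_1(I)T^{\#I-1}=|a_1|(1+T)^{l-1}$.

Let $|a_1|=1$ and $V=\{y^c=\lambda_1^cM_1^c\}\subset\C^{l+1}$. On $[V]$, the monomial $\xi_0^c$ is a constant multiple of $\prod_{i\in L_1}\xi_i^{ca_{1i}}$. So forgetting $y$ and $\xi_0$ defines a morphism on $[V]$. It has degree $c$ onto the graph of the Cremona transformation $(x_i)\mapsto(a_{1i}/x_i)$ of $\PP^{l-1}$, whose multidegrees are the numbers $\binom{l-1}r$. Hence $V$ contributes $c(1+T)^{l-1}$. Taking the product with a linear space does not change this polynomial, and a linear embedding of codimension $\#J$ multiplies it by $T^{\#J}$. The result follows from Theorem \ref{equal}.
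\end{proof}

For example, $y^2=x_1x_2x_3$ has polar multiplicities $2,3,0$ and Euler obstruction $-1$.

\section{Topological invariance}

From now on $Y$ and $Y'$ are arbitrary hypersurfaces, and tangent cones are taken as sets. The germs have the same \emph{topological type} if there is a homeomorphism $h:(\C^{n+1},Y,0)\to(\C^{n+1},Y',0)$. Such an $h$ maps $\Sing Y$ onto $\Sing Y'$ \cite{AC}. A homeomorphism of analytic germs preserves irreducible components \cite{GL}. In particular $h$ lifts to the normalizations.

For a prime divisor $D$ of the normalization $S$ of $Y$, let $e(D)$ be the multiplicity of the branch of $Y$ parametrized by $S$ at a generic point of $D$. Let $\pi:\C^{n+1}\to\C^n$ be a linear projection that is finite on $Y$. We write it as $(x,y)\mapsto x$ and denote by $r(D)$ its ramification index along $D$.

\begin{lemma}\label{crit}
Let $Y$ be irreducible. Then $r(D)\ge e(D)$ for all $D$.
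\begin{enumerate}
\item If $r(D)=e(D)$ for all $D$, then $\Lambda(Y)$ is trivial.
\item If $\Lambda(Y)$ is trivial, then the tangent cone of $Y$ is a hyperplane. If it does not contain $\ker\pi$, then the $p_i$ are bounded and $r(D)=e(D)$ for all $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
At a generic point of $D$ there are coordinates $u$ on $\C^n$ and $(t,u_2,\dots,u_n)$ on $S$ such that $u_1=t^{r(D)}$ and $y=\sum c_j(u_2,\dots,u_n)t^j$. Then $e(D)$ is the minimum of $r(D)$ and the $j>0$ with $c_j\neq0$. So $r(D)=e(D)$ if and only if the $p_i$ have no pole along $D$. If this holds for all $D$, the $p_i$ are holomorphic on the normal germ $S$. This proves (1). By Whitney's lemma, each line of the tangent cone lies in a limit of tangents. So a unique limit of tangents equals the tangent cone, and (2) follows.
\end{proof}

Let $Y_1,\dots,Y_\ell$ be the components of $Y$ and $\mathbf m$ the vector of their multiplicities. Blow up the origin, and continue to an embedded resolution without modifying the complement of the strict transform. For each divisor $E$ over the origin, let $N(E)\in\Z_{>0}^\ell$ be the vector of the orders of the $Y_i$ along $E$. Let $E^\circ$ be $E$ minus the other components of the total transform. Put
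\[
\zeta_Y=\prod_E\bigl(1-t^{N(E)}\bigr)^{\chi(E^\circ)}=\prod_{N\in\Z^\ell_{>0}}(1-t^N)^{z_N}.
\]
Up to a unit of $\C[t_1^{\pm1},\dots,t_\ell^{\pm1}]$, this is the alternating product of the orders of the homology modules of the universal abelian cover of the local complement of $Y$. This is due to A'Campo \cite{AC} for $\ell=1$ and to Sabbah \cite{Sab} in general. A homeomorphism replaces each $t_i$ by $t_i^{\pm1}$. The binomials $1-t^N$, with $N\in\Z^\ell\setminus\{0\}$ taken up to sign, are multiplicatively independent modulo units. Hence the $z_N$ are topological invariants. Every $E$ has $N(E)\geq\mathbf m$, with equality only for the first one. Thus, if $C$ is the tangent cone,
\begin{equation}\label{z}
z_{\mathbf m}=\chi(\PP^n\setminus\PP C),\qquad z_N=0\ \text{ unless }N\ge\mathbf m .
\end{equation}
For $\ell=1$ the Milnor fibre has Euler characteristic $\sum Nz_N$.

\begin{lemma}\label{mult}
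Let $Y$ and $Y'$ have the same topological type. Corresponding divisors over the singular loci have the same number $e(D)$. If the tangent cone of $Y$ is a hyperplane, then:
\begin{enumerate}
\item $\mathbf m'\le\mathbf m$;
\item if the tangent cone of each $Y'_i$ is a hyperplane, then $\mathbf m'=\mathbf m$ and these hyperplanes coincide;
\item if $Y$ has multiplicity $m\ge2$ at every point of an irreducible germ $\Sigma$ of dimension $n-1$, then so has $Y'$ at every point of $h(\Sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If the tangent cone is a hyperplane, then $z_{\mathbf m}=1$, and \eqref{z} gives (1). In (2), apply (1) to $Y_i'$ and $Y_i$ to get $\mathbf m'=\mathbf m$. Then apply \eqref{z} to $Y_i\cup Y_j$ and $Y_i'\cup Y_j'$: the complement of two distinct hyperplanes in $\PP^n$ has Euler characteristic $0$, not $1$.

At a generic point of $D$, the branch of $Y$ has the topological type of the product of $\C^{n-1}$ with a plane branch of multiplicity $e(D)$. So (2), applied to such products, gives the invariance of $e(D)$. In (3) it follows that $Y'$ has multiplicity $m$ at the generic points of $h(\Sigma)$. We conclude by (1) and semicontinuity.
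\end{proof}

By Lemmas \ref{crit}(2) and \ref{mult}(2), if $\Lambda(Y)$ and all the $\Lambda(Y_i')$ are trivial, then $\Lambda(Y')$ is trivial. So we may argue one component at a time.

\begin{remark}\label{slice}
Choose a Whitney stratification of $Y$, compatible with $\Sing Y$, on whose strata $\pi$ is an immersion. Let $Z(Y)$ be the union of the strata of dimension at most $n-3$. Let $p\in Y\setminus Z(Y)$. Let $\Pi$ be an affine plane through $\pi(p)$ transversal to the image of the stratum of $p$, for instance a generic one. Then $\pi^{-1}(\Pi)$ is transversal to all strata near $p$. By Thom's isotopy lemma, $(Y,p)$ has the topological type of $X\times\C^{n-2}$, where $X=Y\cap\pi^{-1}(\Pi)$. We call $X$ a \emph{slice} at $p$. If the $p_i$ are bounded on $Y$, then every branch of $X$ has trivial $\Lambda$.

We say that two surfaces $X,X'\subset\C^3$ are \emph{stably equivalent} if $X\times\C^k$ and $X'\times\C^k$ have the same topological type for some $k\ge0$.
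\end{remark}

\begin{lemma}\label{RH}
Let $X$ be an irreducible surface with trivial $\Lambda(X)$ that is equimultiple along a smooth curve $\Sigma$. If $X'$ is stably equivalent to $X$, then $\Lambda(X')$ is trivial.
\end{lemma}

\begin{proof}
We may assume that $X$ has multiplicity $m\ge2$. By Lemma \ref{mult}(3), $X'$ has multiplicity $m$ at every point of the corresponding curve $\Sigma'$. Choose projections $\pi,\pi'$ whose kernels are not in the tangent cones. They have degree $m$. Let $\delta,\delta'$ be reduced equations of $\pi(\Sigma),\pi'(\Sigma')$. The curve $\pi(\Sigma)$ is smooth.

Over each point of $\pi(\Sigma)$ there is only one point of $X$. Let $D=\bigcup D_j$ be the preimage of $\Sigma$ in the normalization $S$. On the fibre of $S$ over a generic point of $\pi(\Sigma)$, both the numbers $r$ and the numbers $e$ add up to $m$. So $r(D_j)=e(D_j)$, and $u=\delta\circ\pi$ has divisor $\sum e(D_j)D_j$. Likewise $u'=\delta'\circ\pi'$ has divisor $\sum e(D_j)D_j'$ on $S'$. Let $F,F'$ be the Milnor fibres of $u,u'$. We claim that
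\begin{equation}\label{claim}
\chi(F)=\chi(F'),\qquad \ord(u|_C)=\ord(u'|_{C'})
\end{equation}
for each branch $C\not\subset D$ of the preimage of $\Sing X$. Orders of restrictions are taken on the normalized curves.

Let $\alpha\in H^1(S\setminus D;\Z)$ be the class of $du/2\pi iu$. Let $\alpha'$ be the class of $du'/2\pi iu'$, transported to $S\setminus D$ by the homeomorphism. The orientation of a meridian of $D_j$ is determined by those of $S\times\C^k$ and $\Sigma\times\C^k$. So the homeomorphism multiplies all these meridians by the same sign. After changing the sign of $\alpha'$ if necessary, $\alpha$ and $\alpha'$ agree on them.

Take a resolution of $S$ on which the total transform of $\Sing X$ has simple normal crossings. Its intersection matrix is nondegenerate. Hence the meridian $\gamma_E$ of each exceptional curve $E$ is, in $H_1(S\setminus D;\Q)$, a combination of the meridians of the $D_j$. Therefore $\alpha'(\gamma_E)=\alpha(\gamma_E)=\ord_Eu>0$. The link of $C$ is one of the $\gamma_E$, which gives the second equality in \eqref{claim}.

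Up to homotopy, $S\setminus D$ is a union of circle bundles glued along tori. Their bases are the curves $E^\circ$ obtained by removing from $E$ the rest of the total transform of $D$. Hence the $\Z$-covers defined by $\alpha$ and $\alpha'$ both have Euler characteristic $\sum_E\alpha(\gamma_E)\chi(E^\circ)$ (cf. \cite{EN}). These covers have the homotopy types of $F$ and $F'$. This proves \eqref{claim}.

The Riemann--Hurwitz formula for $F'\to\{\delta'=t\}$ reads
\[
\chi(F')=m\,\chi(\{\delta'=t\})-\sum_{C'\not\subset D'}\bigl(r(C')-1\bigr)\ord(u'|_{C'}),
\]
where $C'$ runs over the prime divisors of $S'$. For $F$, by Lemma \ref{crit}(2), it reads
\[
\chi(F)=m-\sum_{C\not\subset D}\bigl(e(C)-1\bigr)\ord(u|_C).
\]
Only curves over $\Sing X$ contribute to the last sum. We have $\chi(\{\delta'=t\})\le1$ and $r(C')\ge e(C')$, and all the orders are positive. So \eqref{claim} forces $r(C')=e(C')$ for every $C'$, and Lemma \ref{crit}(1) applies.
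\end{proof}

\begin{theorem}\label{equimultiple}
Suppose that $\Lambda(Y)$ is trivial and that each component of $Y$ is equimultiple along some smooth subgerm of dimension $n-1$. Then every hypersurface $Y'$ with the topological type of $Y$ has trivial $\Lambda(Y')$.
\end{theorem}

\begin{proof}
We may assume that $n\ge2$ and that $Y$ is irreducible, of multiplicity $m\ge2$ along the smooth germ $\Sigma$. By Lemma \ref{mult}(3), $Y'$ has multiplicity $m$ at every point of $\Sigma'=h(\Sigma)$. Take generic projections $\pi,\pi'$. They have degree $m$, so $\Sigma'$ is the full preimage in $Y'$ of the hypersurface $\pi'(\Sigma')$. By genericity, $r(D)=e(D)$ for the finitely many divisors $D$ over $\Sing Y'$.

Suppose that $\Lambda(Y')$ is not trivial. By Lemma \ref{crit}(1), $\pi'$ ramifies along an irreducible germ $\Gamma\subset Y'$ of dimension $n-1$ that is not contained in $\Sing Y'$. The set $\Gamma\cap\Sigma'$ is defined in $\Gamma$ by one equation, so it has dimension $n-2$. By the invariance of topological dimension, it contains a point $p'=h(p)$ outside $Z(Y')\cup h(Z(Y))$. Let $X$ and $X'$ be generic slices at $p$ and $p'$.

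The surface $X$ has multiplicity $m$ along the smooth curve $X\cap\Sigma$. By semicontinuity each of its branches is equimultiple along that curve. Each branch also has trivial $\Lambda$. By Lemma \ref{RH}, every branch of $X'$ has trivial $\Lambda$. Since $X'$ has multiplicity $m$ at $p'$, the kernel of $\pi'$ is not in its tangent cone. By Lemma \ref{crit}(2), $\pi'$ does not ramify along any curve of smooth points of $X'$. But $\Gamma\cap X'\setminus\{p'\}$ is such a curve. Indeed it misses $\Sing Y'$, because $\dim(\Gamma\cap\Sing Y')\le n-2$, and the slice is transversal to the smooth part of $Y'$. This is a contradiction.
\end{proof}

The converse in the quasi-ordinary case needs one more formula.

\begin{lemma}\label{euler}
Let $X$ be an irreducible surface of multiplicity $m\ge2$ with trivial $\Lambda(X)$, defined by a Weierstrass polynomial $f(x,y)$ of degree $m$. Let $F$ be the Milnor fibre of $f$, and $G$ the Milnor fibre of the restriction of $f_y=\partial f/\partial y$ to $X$. Then $\Sing X=X\cap\{f_y=0\}$ is a curve, and
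\[
\chi(F)+\chi(G)=m-\sum_K\ord\bigl(\partial_y^{m_K}f|_K\bigr).
\]
Here $K$ runs over the branches of $\Sing X$, and $m_K$ is the generic multiplicity of $X$ along $K$.
\end{lemma}

\begin{proof}
The first assertion follows from Lemma \ref{crit}(2). That lemma also shows that $m_K$ is the multiplicity of $y$ as a root of $f(x,\cdot)$ at a generic point of $K$. Let $\Delta\subset\C^2$ be a curve outside which the reduced surface $\{ff_y=0\}$ is unramified.

Let $T$ be a normal surface germ, finite over $\C^2$ and unramified outside $\Delta$. Let $T^*$ be its part over the complement of $\Delta$. Let $u$ be a function on $T$ that vanishes at the origin and has no zeros in $T^*$, and let $\mathrm N(u)$ be its norm. Fix an embedded resolution of $\Delta$ that starts by blowing up the origin. For small $t\neq0$,
\begin{equation}\label{norm}
\chi(T^*\cap\{u=t\})=\sum_E\chi(E^\circ)\ord_E\mathrm N(u),
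\end{equation}
where $E$ runs over the exceptional curves. To see this, normalize the pull-back of $T$, resolve its cyclic quotient singularities, and apply A'Campo's formula. The chains of rational curves introduced in the second step contribute zero. Each other $E'^\circ$ is an unramified cover of some $E^\circ$, and $\ord_E\mathrm N(u)=\sum_{E'}\deg(E'/E)\ord_{E'}u$.

Let $\kappa(x)$ be the number of roots $c$ of $f_y(x,\cdot)$ with $f(x,c)=t$, counted with multiplicity. The fibre of $F$ over $x$ has $m-\kappa(x)$ points. So $\chi(F)=m-\int\kappa\,d\chi$, the Euler integral being taken over a small ball. Note that $\kappa(0)=0$.

Apply \eqref{norm} to $f$ on the normalized components of $\{f_y=0\}$, counted with multiplicity, and then to $f_y$ on the normalization of $X$. In both cases the total norm is the resultant of $f$ and $f_y$, up to a constant. Hence the integral of $\kappa$ outside $\Delta$ is the Euler characteristic of the part of $G$ outside $\pi^{-1}(\Delta)$.

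Over a normalized branch of $\Delta$, write $f=\prod_a(y-\psi_a)^{n_a}$ with distinct Puiseux series $\psi_a$. The integral of $\kappa$ over this branch is the order of the product of the nonzero critical values of $f$. The corresponding critical points are the roots of $Q=\sum_an_a\prod_{b\ne a}(y-\psi_b)$. Up to nonzero constants, the product equals $\prod_aQ(\psi_a)^{n_a}$, hence
\[
\prod_a\prod_{b\ne a}(\psi_a-\psi_b)^{n_b},\qquad\text{hence}\qquad\prod_a(\partial_y^{n_a}f)(\psi_a).
\]
The factors with $n_a=1$ count the points of $G$ over the branch. The other factors give the terms $\ord(\partial_y^{m_K}f|_K)$ for the $K$ over it. Adding these contributions gives the formula.
\end{proof}

\begin{theorem}\label{qo}
Let $Y$ be a quasi-ordinary hypersurface, and let $Y'$ be any hypersurface with the topological type of $Y$. Then $\Lambda(Y')$ is trivial if and only if $\Lambda(Y)$ is trivial.
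\end{theorem}

\begin{proof}
We may assume that $Y$ is irreducible and singular. By Lipman's inversion lemma \cite[Appendix]{Gau}, we may also assume that its parametrization is \emph{normalized}, so that $M_1$ is not of the form $x_i^a$ with $a<1$.

Suppose that $\Lambda(Y)$ is trivial. Then $m_1(Y)=0$, and Corollary \ref{polar} gives $a_{1i}\ge1$ for all $i\in L_1$. For such an $i$, the germ $Y$ has multiplicity $d$ at every point of $\{x_i=y=0\}$. So Theorem \ref{equimultiple} applies.

Now suppose that $\Lambda(Y')$ is trivial and $\Lambda(Y)$ is not. We first reduce to surfaces. By Lemma \ref{der}, $a_{ki}<1$ for some $k$ and some $i\in L_k$. Since the parametrization is normalized, there is $j\in L_1\setminus\{i\}$. Choose a generic point $p$ of $Y\cap\{x_i=x_j=0\}$ near $0$, with $h(p)\notin Z(Y')$. Let $X$ be a branch of the slice at $p$ obtained by fixing the variables $x_l$, $l\ge1$, other than $x_i$ and $x_j$. It is a quasi-ordinary surface.

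On its normalization, the $x^{b_l}$ with $l\ne i,j$ are holomorphic. So Lemma \ref{der} gives $(1,p_i,p_j)=(1,x^{b_i},x^{b_j})$ there. The monomial $x^{b_i}$ is the only one of the three with a negative exponent in $x_i$, and it has a positive exponent in $x_j$. Hence this fractional ideal is not principal, and $\Lambda(X)$ is not trivial. By Remark \ref{slice}, $X$ is stably equivalent to an irreducible surface $X'$ with trivial $\Lambda(X')$.

Choose a normalized parametrization of $X$. We now write $d$ for its degree and $x_1^ax_2^b$, $a\ge b$, for its first special monomial. The part of $X$ where $x_1x_2\neq0$ has fundamental group $\Z^2$.

\emph{Case 1: $a\ge1$.} The tangent cone of $X$ is $\{y=0\}$, and $X$ is equimultiple along $\Sigma=\{x_1=y=0\}$. By Lemma \ref{mult}(3), $X'$ is equimultiple along $\Sigma'$. Use the notation of the proof of Lemma \ref{RH}. The group $\pi_1(S'\setminus D')\cong\pi_1(S\setminus D)$ is the quotient of $\Z^2$ by a meridian of $\{x_2=0\}$. So it is abelian of rank one. The fundamental group of each component of $F'$ is the kernel of a nonzero homomorphism from this group to $\Z$. It is therefore finite, and $H^1(F';\Q)=0$.

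Since $F'$ is a finite branched cover of $\{\delta'=t\}$, the Milnor number of $\delta'$ is zero. Thus $\pi'(\Sigma')$ is smooth. So is $\Sigma'$, which projects bijectively onto it. Lemma \ref{RH}, with $X$ and $X'$ exchanged, shows that $\Lambda(X)$ is trivial. This is a contradiction.

\emph{Case 2: $0<b\le a<1$.} By the theorem of McEwan and N\'emethi \cite{MN}, after a suitable ordering of the variables, the defining polynomial $f$ of $X$ has the same zeta function as $f(x_1,0,y)$. Here this restriction is $y^d$ for either ordering. So $\zeta_{X'}=\zeta_X=1-t^d$. Hence $X'$ has multiplicity $d$, by \eqref{z}, and its Milnor fibre has Euler characteristic $d$.

Apply Lemma \ref{euler} to $X'$. The singular locus of $X$ lies in the two axes $\{x_i=y=0\}$, along which $X$ has multiplicities $da$ and $db$. By Lemma \ref{mult}, $m_K<d$ for each branch $K$ of $\Sing X'$. The derivatives of order $m_K$ then vanish at the origin. So the sum in Lemma \ref{euler} is positive, and $\chi(G)<0$.

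On the other hand, $G$ has the homotopy type of a $\Z$-cover of $X'\setminus\Sing X'$. That space has the same fundamental group as $X\setminus\Sing X$, which is abelian. Hence the components of $G$ are discs or annuli, and $\chi(G)\ge0$. This is again a contradiction.
\end{proof}

Let $\Phi(u,x)$ be a holomorphic germ on $\C^k\times\C^n$ that vanishes at the origin. Assume that $\Phi(\cdot,0)$ has an isolated critical point, with Milnor number $\mu$, and that $\Phi(\cdot,x)$ has $\mu$ distinct critical values for generic $x$. We call $Y=\{(x,\Phi(u,x)):d_u\Phi=0\}$ a \emph{wave front}.

\begin{theorem}\label{fronts}
Every hypersurface $Y'$ with the topological type of a wave front $Y$ has trivial $\Lambda(Y')$.
\end{theorem}

\begin{proof}
On a dense subset of $Y$ we have $p_i=\partial\Phi/\partial x_i$. So $\Lambda(Y)$ is trivial and $Y$ has multiplicity $\mu$. We use Picard--Lefschetz theory \cite{AGV}. The fundamental group of the complement of $Y$ acts on the vanishing homology $W\cong\Q^\mu$. Each meridian $\gamma$ has a vanishing cycle $v$, with $(\gamma^{\pm1}-1)W\subset\Q v$. The vanishing cycles of one component of $Y$ form a single orbit up to sign, and all the vanishing cycles together span $W$. If some meridians generate the group, they include a meridian of each component, as one sees in the abelianization. The span of their vanishing cycles is invariant, so it equals $W$. Thus at least $\mu$ meridians are needed to generate the group. The same is then true for $Y'$.

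By Lemma \ref{mult}(1), $Y'$ has multiplicity $m'\le\mu$. Take a generic projection $\pi'$. By the Zariski--van Kampen theorem, the group of the complement of $Y'$ is generated by $m'$ meridians in a generic fibre of $\pi'$. Suppose that $\pi'$ ramifies at a smooth point of $Y'$. A nearby fibre meets $Y'$ at least twice in a small ball around that point, and the complement of $Y'$ in the ball has group $\Z$. So two of the generators can be chosen equal, and $m'-1$ meridians suffice. This is impossible. Hence $r(D)=e(D)$ for all $D$, and we conclude by Lemmas \ref{crit} and \ref{mult}(2).
\end{proof}

Finally we show that Theorem \ref{qo} does not extend from the triviality of $\Lambda$ to the set $\Lambda$. Like the example of Brian\c con and Speder \cite{BS}, ours is a weighted homogeneous family.

\begin{theorem}\label{example}
Fix $q\ge2$. For a monic polynomial $P$ of degree $q$, let $Y_P\subset\C^3$ be the surface
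\[
x_1^{2q}P(y/x_1^2)=x_1^{2q-1}x_2 .
\]
Each $Y_P$ has tangent cone $\{y=0\}$ and has the topological type of the quasi-ordinary surface $y^q=x_1^{2q-1}x_2$. The set $\Lambda(Y_P)$ is the union of the lines $\xi_1+c\,\xi_2=0$, where $c$ runs over the critical values of $P$.
\end{theorem}

\begin{proof}
The initial form of the equation is $y^q$. The equation is weighted homogeneous with weights $1,1,2$ for $x_1,x_2,y$, and the singular locus is the $x_2$-axis. For fixed $P$ and $x_2\ne0$ it defines a plane curve whose Newton polygon is the segment from $y^q$ to $x_1^{2q-1}$. Since $q$ and $2q-1$ are coprime, these curves form an equisingular family with parameters $(x_2,P)$. So the total space satisfies the Whitney conditions along $\{x_1=y=0,\ x_2\ne0\}$ \cite{Zar}. The unit sphere is transversal to the orbits of the weighted action of $\mathbb R_{>0}$, hence to the strata of each $Y_P$. By Thom's isotopy lemma, the pairs $(S^5,S^5\cap Y_P)$ are homeomorphic. These homeomorphisms extend to $\C^3$ along the orbits. The polynomial $P=T^q$ gives the quasi-ordinary surface.

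The dense subset $x_1\ne0$ of $Y_P$ is parametrized by $x_2=x_1P(T)$, $y=x_1^2T$. Its tangent planes are
\[
(\xi_0:\xi_1:\xi_2)=\bigl(P'(T)/x_1:P(T)-2TP'(T):-1\bigr).
\]
Let the point tend to the origin, with $T\to T_0\in\PP^1$. If $T_0$ is finite and $P'(T_0)\ne0$, the limit is $(1:0:0)$. The same holds if $T_0=\infty$, because then $x_1T^q\to0$ and $\xi_1/\xi_0=O(x_1T)$. If $P'(T_0)=0$, the limit lies on the line $\xi_1+P(T_0)\xi_2=0$, which contains $(1:0:0)$. The choices $x_1=P'(T)/s$, $s\in\C^*$, give a dense subset of that line.
\end{proof}

Every nonempty set of at most $q-1$ complex numbers is the set of critical values of a monic polynomial of degree $q$ \cite{Loo}. This gives the following.

\begin{corollary}
Up to a projective transformation, every nonempty union of at most $q-1$ concurrent lines is the set of limits of tangents of a surface that has the topological type and the tangent cone of $y^q=x_1^{2q-1}x_2$.
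\end{corollary}

\begin{thebibliography}{99}

\bibitem{AC} N. A'Campo, \emph{La fonction z\^eta d'une monodromie}, Comment. Math. Helv. \textbf{50} (1975), 233--248.

\bibitem{AN} A. Ara\'ujo and O. Neto, \emph{Limits of tangents of a quasi-ordinary hypersurface}, arXiv:1003.4668.

\bibitem{AGV} V. I. Arnold, S. M. Gusein-Zade and A. N. Varchenko, \emph{Singularities of differentiable maps}, Vol. II, Birkh\"auser, 1988.

\bibitem{Ban} C. Ban, \emph{Aur\'eole of a quasi-ordinary singularity}, Proc. Amer. Math. Soc. \textbf{120} (1994), 393--404.

\bibitem{BS} J. Brian\c con and J.-P. Speder, \emph{La trivialit\'e topologique n'implique pas les conditions de Whitney}, C. R. Acad. Sci. Paris S\'er. A \textbf{280} (1975), 365--367.

\bibitem{EN} D. Eisenbud and W. Neumann, \emph{Three-dimensional link theory and invariants of plane curve singularities}, Ann. of Math. Stud. 110, Princeton Univ. Press, 1985.

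\bibitem{Gau} Y.-N. Gau, \emph{Embedded topological classification of quasi-ordinary singularities}, with an appendix by J. Lipman, Mem. Amer. Math. Soc. \textbf{74} (1988), no. 388, 109--129.

\bibitem{GL} Y.-N. Gau and J. Lipman, \emph{Differential invariance of multiplicity on analytic varieties}, Invent. Math. \textbf{73} (1983), 165--188.

\bibitem{GP03} P. D. Gonz\'alez P\'erez, \emph{Toric embedded resolutions of quasi-ordinary hypersurface singularities}, Ann. Inst. Fourier \textbf{53} (2003), 1819--1881.

\bibitem{GP} P. D. Gonz\'alez P\'erez, \emph{Logarithmic Jacobian ideals, quasi-ordinary hypersurfaces and equisingularity}, Ann. Polon. Math., published online.

\bibitem{LT81} L\^e D. T. and B. Teissier, \emph{Vari\'et\'es polaires locales et classes de Chern des vari\'et\'es singuli\`eres}, Ann. of Math. \textbf{114} (1981), 457--491.

\bibitem{LT88} L\^e D. T. and B. Teissier, \emph{Limites d'espaces tangents en g\'eom\'etrie analytique}, Comment. Math. Helv. \textbf{63} (1988), 540--578.

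\bibitem{Lip} J. Lipman, \emph{Topological invariants of quasi-ordinary singularities}, Mem. Amer. Math. Soc. \textbf{74} (1988), no. 388, 1--107.

\bibitem{Loo} E. Looijenga, \emph{The complement of the bifurcation variety of a simple singularity}, Invent. Math. \textbf{23} (1974), 105--116.

\bibitem{MT} Y. Matsui and K. Takeuchi, \emph{A geometric degree formula for $A$-discriminants and Euler obstructions of toric varieties}, Adv. Math. \textbf{226} (2011), 2040--2064.

\bibitem{MN} L. J. McEwan and A. N\'emethi, \emph{The zeta function of a quasi-ordinary singularity}, Compos. Math. \textbf{140} (2004), 667--682.

\bibitem{OA} OpenAI, \emph{Ambiently homeomorphic isolated hypersurface germs in $\C^4$ with multiplicities four and five}, preprint, 2026, github.com/openai/math.

\bibitem{Sab} C. Sabbah, \emph{Modules d'Alexander et $\mathcal D$-modules}, Duke Math. J. \textbf{60} (1990), 729--814.

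\bibitem{Zar} O. Zariski, \emph{Studies in equisingularity II}, Amer. J. Math. \textbf{87} (1965), 972--1006.

\end{thebibliography}

\end{document}
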